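\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\adeg}{\alpha\textnormal{-}\mathsf{deg}}
\newcommand{\ibn}{\mathsf{ibn}}
\newcommand{\cn}{\mathsf{cn}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Exact tree-independence number]{Exact tree-independence number of graphs with no long hole and of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
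The tree-independence number of a graph is at least its $\alpha$-degeneracy, which is at least its induced biclique number. We prove that the first inequality is an equality for every graph with no induced cycle of length at least five, and that both are equalities for weakly chordal graphs with an edge. In particular, optimal decompositions of these graphs can be found in polynomial time. For $P_5$-free graphs both inequalities can be strict. We nevertheless compute their tree-independence number and their induced biclique number exactly in polynomial time. This replaces the $4$-approximations of Bla\v{z}ej et al.\ and answers a question of theirs. Both problems become NP-hard for $P_6$-free graphs, and the first remains so when induced cycles of length at least six are also excluded.
\end{abstract}

\maketitle

\section{Introduction}

A width parameter is best understood when it satisfies a min--max theorem, so that each of its values is certified by a decomposition on one side and by a simple obstruction on the other. We prove such theorems for the \emph{tree-independence number} $\tin(G)$, introduced by Yolov~\cite{Yolov} and by Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}. This is the least $k$ for which $G$ has a tree-decomposition with no $k+1$ pairwise nonadjacent vertices in a bag.

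Two local obstructions are known. The \emph{induced biclique number} $\ibn(G)$ is the largest $\ell$ such that $K_{\ell,\ell}$ is an induced subgraph of $G$. The \emph{$\alpha$-degeneracy} $\adeg(G)$, studied in~\cite{YB} as the inductive independence number, is the least $k$ such that every non-null induced subgraph has a vertex whose closed neighborhood has independence number at most $k$. Every graph satisfies
\begin{equation}\label{eq:chain}
\ibn(G)\le\adeg(G)\le\tin(G).
\end{equation}

Much recent work asks when the last of these numbers is bounded by a function of the first. Dallard et al.~\cite{DKKMMSW} conjectured that this holds for $P_t$-free graphs, that is, graphs with no induced $t$-vertex path. Bla\v{z}ej, Gollin, Hons, Masa\v{r}\'ik, Milani\v{c}, Rz\k{a}\.zewski, Such\'y, and Wesolek~\cite{B+} proved that $\tin(G)\le4\,\ibn(G)$ for $P_5$-free graphs with an edge. Hajebi and Spirkl~\cite{HS} proved the whole conjecture, with Ramsey-type bounds. We study the exact form of the problem.

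\begin{question}\label{q:main}
For which graphs are the inequalities in~\eqref{eq:chain} tight? For which graphs can the tree-independence number be computed exactly in polynomial time?
\end{question}

Exact formulas in terms of $\ibn$ are known for $P_4$-free graphs~\cite{DKKMMSW} and for $(P_3+P_1)$-free graphs~\cite{HMV}. In general graphs, deciding whether $\tin(G)\le k$ is NP-complete for every fixed $k\ge4$~\cite{DFGKM}. For $P_5$-free graphs, the proof in~\cite{B+} gives polynomial-time $4$-approximations of both $\tin$ and $\ibn$, and that paper raises the complexity of computing $\ibn$ as an open problem.

\para{Our focus}
A \emph{hole} is an induced cycle of length at least four, and it is \emph{long} if its length is at least five. We consider graphs with no long hole and $P_5$-free graphs. These are the two classes in which \textsc{Maximum Weight Independent Set} was solved, after long efforts, in~\cite{ACPRS} and~\cite{LVV}. Both contain all complements of bipartite graphs. Hence treewidth is NP-hard in both~\cite{ACP}, and both have members with exponentially many minimal separators, which rules out a direct use of the dynamic programming of Bouchitt\'e and Todinca~\cite{BT}.

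\para{Our results}
The first theorem says that, in the absence of long holes, tree-independence number is a local parameter.

\begin{theorem}\label{thm:minmax}
Every graph $G$ with no long hole satisfies $\tin(G)=\adeg(G)$. An optimal tree-decomposition can be found in polynomial time.
\end{theorem}

This covers, for instance, all cocomparability graphs. Long holes are exactly what has to be excluded: a hereditary class closed under adding nonadjacent twins satisfies the equality if and only if its members have no long hole (Proposition~\ref{prop:holes}).

A graph is \emph{weakly chordal} if neither it nor its complement has a long hole. Examples are $P_4$-free graphs, permutation graphs, and chordal bipartite graphs. For all of them, bicliques are the only obstruction, with no loss at all.

\begin{theorem}\label{thm:wc}
Every weakly chordal graph $G$ with an edge satisfies $\tin(G)=\ibn(G)$.
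\end{theorem}

For $P_5$-free graphs, the first inequality in~\eqref{eq:chain} is strict for $C_5$, and the second is strict for a seven-vertex graph from Proposition~\ref{prop:holes}. Different arguments give exact algorithms all the same.

\begin{theorem}\label{thm:P5}
Given a $P_5$-free graph $G$, one can compute $\tin(G)$ and an optimal tree-decomposition in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:ibn}
Given a $P_5$-free graph $G$, one can compute $\ibn(G)$ in polynomial time.
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, none of these algorithms extends to the next length of path or hole.

\begin{theorem}\label{thm:hard}
Deciding whether $\tin(G)\le6$ is NP-complete for $P_6$-free graphs with no hole of length at least six. Computing $\ibn(G)$ is NP-hard for $P_6$-free graphs.
\end{theorem}

We prove Theorems~\ref{thm:minmax}, \ref{thm:wc}, and~\ref{thm:P5} in a stronger form, in which an arbitrary family of independent sets must be kept out of the bags. This generality drives the induction for Theorem~\ref{thm:wc}, and it also covers the chordal sandwich problem.

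\para{Related work}
Lemma~\ref{lem:CPPT} is essentially due to Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT}. Splitting along separators inside vertex neighborhoods is the principle of the triangulation algorithm of Berry et al.~\cite{BBHSV}. The induction in Section~\ref{sec:wc} follows the min--max theorems for co-chordal covers in~\cite{ABS,BDS}, which correspond to forbidden sets of size two. Section~\ref{sec:P5} uses the framework of~\cite{BT}, first applied to $P_5$-free graphs in~\cite{LVV}. Lemmas~\ref{lem:bag} and~\ref{lem:cover} are in the spirit of Farber's bound on the number of maximal independent sets of $2K_2$-free graphs~\cite{Farber}.

\section{Preliminaries}

Graphs are finite, simple, and non-null. We write $V$ for the vertex set of $G$, and we identify components with their vertex sets. Connected sets are nonempty. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Neighborhoods refer to $G$ unless another graph is named. Two disjoint sets are \emph{complete} or \emph{anticomplete} to each other if all or none of the edges between them are present, respectively. A vertex outside $X$ is \emph{mixed on} $X$ if it has a neighbor and a non-neighbor in $X$. If $X$ is connected, such a vertex is mixed on an edge of $G[X]$.

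Let $\F$ be a family of independent sets of $G$, each of size at least two, called \emph{forbidden sets}. A set of vertices is \emph{light} if it contains no forbidden set. Thus a set is light if and only if all its independent subsets are, and $N[v]$ is light if and only if $N(v)$ is. A tree-decomposition is light if its bags are. If $\F$ consists of all independent sets of size $k+1$, where $k\ge1$, then a light tree-decomposition exists exactly when $\tin(G)\le k$.

Our algorithms access $\F$ only through a test for lightness. For the family just described, this test takes polynomial time in graphs with no long hole~\cite{ACPRS} and in $P_5$-free graphs~\cite{LVV}, since it amounts to computing an independence number.

A \emph{triangulation} of $G$ is a chordal supergraph on $V$. It is light if all its cliques are. By the usual correspondence, $G$ has a light tree-decomposition if and only if it has a light triangulation, and then it has a light triangulation that is inclusion-minimal among all triangulations.

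We call $\F$ \emph{degenerate} if every nonempty $U\subseteq V$ has a vertex $v$ for which $N(v)\cap U$ is light.

\begin{lemma}\label{lem:easy}
If $G$ has a light tree-decomposition, then $\F$ is degenerate.
\end{lemma}

\begin{proof}
Let $H$ be a light triangulation and take a simplicial vertex of $H[U]$.
\end{proof}

Given $Q\subseteq V$, two distinct vertices of $Q$ are \emph{linked} if they are adjacent or both lie in $N(D)$ for some component $D$ of $G-Q$. The next lemma is a form of~\cite[Lemmas 4.1 and 4.3]{CPPT}. We include the short proof.

\begin{lemma}\label{lem:CPPT}
Let $G$ have no long hole, and let $I$ be an independent set with $|I|\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $A,B$ are anticomplete connected sets and $I\subseteq N(A)\cap N(B)$, then some vertex of $A$ is complete to $I$.
\item If $I\subseteq Q$ and the vertices of $I$ are pairwise linked, then $I\subseteq N(D)$ for some component $D$ of $G-Q$.
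\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a minimal connected $A'\subseteq A$ with $I\subseteq N(A')$, and suppose that $|A'|\ge2$. Let $a,a'$ be two leaves of a spanning tree of $G[A']$. By minimality, there are $x,x'\in I$ whose only neighbors in $A'$ are $a$ and $a'$, respectively. Induced $x$--$x'$ paths through $A'$ and through $B$ have lengths at least three and two, and form a long hole.

(b) Otherwise, take a minimal $I'\subseteq I$ contained in no $N(D)$. It has three distinct vertices $x_1,x_2,x_3$. Choose $D_i$ with $N(D_i)\cap I'=I'\setminus\{x_i\}$. Joining $x_1$ to $x_2$ through $D_3$, $x_2$ to $x_3$ through $D_1$, and $x_3$ to $x_1$ through $D_2$, by induced paths, gives a long hole.
\end{proof}

\section{Graphs with no long hole}

\subsection{The min--max theorem}

We prove the converse of Lemma~\ref{lem:easy}, in a form suitable for induction.

\begin{theorem}\label{thm:torso}
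Let $G$ have no long hole and let $\F$ be degenerate. Let $Q\subseteq V$ be a nonempty set such that $N(D)$ is light for every component $D$ of $G-Q$. Then $G[Q]$ has a light tree-decomposition in which each of these sets $N(D)$ is contained in a bag.
\end{theorem}

\begin{proof}
We use induction on $|Q|$. Call an independent subset of $Q$ \emph{split} if it has two unlinked vertices. By Lemma~\ref{lem:CPPT}(b), every independent subset of $Q$ that is not split is light. So if all vertices of $Q$ are pairwise linked, the single bag $Q$ will do. Assume that they are not.

Call a set $A$ \emph{saturated} if $N(A)\subseteq Q$. For $v\in Q$, let $\widehat v$ be the union of $\{v\}$ and the components of $G-Q$ in which $v$ has a neighbor. This set is connected and saturated, it lies in every saturated set containing $v$, and $N(\widehat v)$ is the set of vertices linked to $v$.

\begin{claim}\label{cl:sep}
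There are a connected saturated set $A$ meeting $Q$ and a component $K$ of $G-N[A]$ meeting $Q$ such that $Z=N(K)$ is light.
\end{claim}

\begin{proof}[Proof of the claim]
Let $U$ be the union of all split sets. As $\F$ is degenerate, there is a vertex $p\in U$ such that $N(p)\cap U$ is light. It suffices to choose $A$ and $K$ so that every split subset of $Z$ lies in $N(p)$.

Two facts hold for any choice. First, $Z\subseteq N(A)\subseteq Q$, so $K$ is saturated. Second,
\begin{equation}\label{eq:common}
\text{every split set $I\subseteq Z$ is complete to some vertex $a\in A\cap Q$.}
\end{equation}
Indeed, Lemma~\ref{lem:CPPT}(a) gives such a vertex $a\in A$, and if $a\notin Q$ then the vertices of $I$ are pairwise linked.

\smallskip\noindent\emph{Case 1: some $t\in Q\setminus\{p\}$ is not linked to $p$.}
Let $A=\widehat p$, and let $K$ be the component of $G-N[A]$ containing $t$. Since $A\cap Q=\{p\}$, we are done by~\eqref{eq:common}.

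\smallskip\noindent\emph{Case 2: $p$ is linked to every other vertex of $Q$.}
Let $M=Q\setminus N[p]$. As $p$ lies in a split set, $M$ has two unlinked vertices. Let $e$ be one of them, and start with $A=\widehat e$, so that $M\not\subseteq N[A]$. As long as some $m\in N(A)\cap M$ satisfies $M\not\subseteq N[A\cup\widehat m]$, add $\widehat m$ to $A$. The final set $A$ is connected and saturated, and $A\cap Q\subseteq M$. Choose $t\in M\setminus N[A]$, and let $K$ be the component of $G-N[A]$ containing $t$.

We show that
\begin{equation}\label{eq:km}
\text{every $m\in Z\cap M$ has a common neighbor $k_m\in K\setminus Q$ with $p$.}
\end{equation}
Since $\widehat m$ was not added to $A$, we have $t\in N[\widehat m]$, so $m$ is linked to $t$. The vertex $p$ is linked to both $t$ and $e$. Hence the nonadjacent vertices $m,p$ lie in $N(\widehat t\,)\cap N(A)$, where $\widehat t\subseteq K$. By Lemma~\ref{lem:CPPT}(a) they have a common neighbor in $\widehat t$. This neighbor is not $t$, because $t\in M$. This proves~\eqref{eq:km}.

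Now let $I\subseteq Z$ be split, let $c,c'\in I$ be unlinked, and take $a$ from~\eqref{eq:common}. Then $a\in M$, so $p\notin I$. It remains to show that $I\cap M=\emptyset$. Note that $a$ has no neighbor in $K$, and that no component of $G-Q$ contains neighbors of both $c$ and $c'$.

If $c,c'\in M$, then $p,k_c,c,a,c',k_{c'}$ is a hole of length six. If exactly one of them, say $c$, lies in $M$, put $m=c$; then $c'$ is adjacent to $p$ and not to $k_m$. If neither lies in $M$ but there is some $m\in I\cap M$, then one of them, say $c'$, is again adjacent to $p$ and not to $k_m$. In the last two situations, $p,k_m,m,a,c'$ is a hole of length five. Thus $I\subseteq N(p)$.
\end{proof}

Let $Q_1=(Q\cap K)\cup Z$ and $Q_2=Q\setminus K$. Both are nonempty proper subsets of $Q$. The components of $G-Q_2$ are $K$ and the components of $G-Q$ outside $K$. The components of $G-Q_1$ are the components of $G-Q$ inside $K$ and the components of $G-N[K]$. The latter have their neighborhoods in $Z$, and the one containing $A$ has neighborhood exactly $Z$.

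By induction, $G[Q_1]$ and $G[Q_2]$ have decompositions as in the statement, each with a bag containing $Z$. Since $Q_1\cap Q_2=Z$ and $Q_1\setminus Z$ is anticomplete to $Q_2\setminus Z$, joining these two bags by an edge gives the required decomposition of $G[Q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Let $k=\adeg(G)$. The family of independent sets of size $k+1$ is degenerate, so Theorem~\ref{thm:torso} with $Q=V$ gives $\tin(G)\le k$.

For the algorithm, observe that $U$ is the union of the split sets of size at most three. So each step of the proof takes polynomial time, given the lightness test. To count the steps, note that a pair that is unlinked for $Q_1$ or for $Q_2$ is unlinked for $Q$, and that no pair is unlinked for both. Moreover, $t$ and a vertex of $A\cap Q$ form an unlinked pair for $Q$ that lies in neither set. Hence there are at most $\binom{|V|}{2}$ splitting steps. For any $\F$, the procedure either returns a light tree-decomposition or stops at a set $U$ showing that $\F$ is not degenerate. We run it for $k=1,2,\dots$ until it succeeds.
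\end{proof}

We will also need the fact that any light separator may be used.

\begin{corollary}\label{cor:safe}
Let $G$ have no long hole and have a light tree-decomposition. If $u,v$ lie in different components of $G-S$ for some light set $S$, then $G$ has a light tree-decomposition in which no bag contains both $u$ and $v$.
\end{corollary}

\begin{proof}
Take $S$ minimal, so that the components $D\ni u$ and $D'\ni v$ of $G-S$ satisfy $N(D)=N(D')=S$. By Lemma~\ref{lem:easy}, Theorem~\ref{thm:torso} applies to $D\cup S$ and to $V\setminus D$. Each of the two decompositions has a bag containing $S$. Join these bags.
\end{proof}

\subsection{Long holes must be excluded}

\begin{proposition}\label{prop:holes}
Let $n\ge5$, and let $G$ be obtained from the cycle $v_1,\dots,v_n$ by giving each of $v_4,\dots,v_n$ one nonadjacent twin. Then $\adeg(G)\le2$ and $\tin(G)\ge3$.
\end{proposition}

\begin{proof}
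The vertex $v_2$ has two neighbors. In an induced subgraph without $v_2$, take a vertex from the first nonempty twin class in the order $v_3,\dots,v_n,v_1$; it has at most two neighbors there. So $\adeg(G)\le2$. Every vertex of $G$ other than $v_2$ has three pairwise nonadjacent neighbors. A triangulation has at least two simplicial vertices, so one of its cliques contains three such neighbors.
\end{proof}

\subsection{Weakly chordal graphs}\label{sec:wc}

Two nonadjacent vertices form a \emph{two-pair} if every induced path between them has exactly two edges. Every weakly chordal graph that is not complete has a two-pair~\cite{HHM}, and making a two-pair adjacent preserves weak chordality~\cite{SS}.

Theorem~\ref{thm:wc} follows from~\eqref{eq:chain} and the next theorem, applied to the independent sets of size $\ibn(G)+1$.

\begin{theorem}
If $G$ is weakly chordal and no two forbidden sets are complete to each other, then $G$ has a light tree-decomposition.
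\end{theorem}

\begin{proof}
We use induction on the number of non-edges. If $G$ is complete, then $\F$ is empty. Otherwise let $u,v$ be a two-pair. The set $S=N(u)\cap N(v)$ separates $u$ from $v$.

Suppose that a forbidden set $I$ contains $u$, $v$, and a third vertex $w$. Then $w\notin S$, and by symmetry we may assume that $w$ and $v$ lie in different components of $G-S$. All common neighbors of $v$ and $w$ lie in $S\subseteq N(u)$. Therefore the same vertices are complete to $I\setminus\{u\}$ as to $I$. Replacing $I$ by $I\setminus\{u\}$ preserves the hypothesis and strengthens the conclusion. So we may assume that no forbidden set properly contains $\{u,v\}$.

Now $\F'=\F\setminus\{\{u,v\}\}$ is a family of independent sets of $G+uv$. Suppose that two of its members $I,I'$ are complete to each other in $G+uv$. Then, say, $u\in I$ and $v\in I'$. For $w\in I\setminus\{u\}$ and $w'\in I'\setminus\{v\}$, the path $u,w',w,v$ is induced in $G$, which is impossible. By induction, $G+uv$, and hence $G$, has a tree-decomposition that is light for $\F'$.

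If $\{u,v\}\notin\F$, we are done. Otherwise $S$ is light, because it is complete to $\{u,v\}$. Corollary~\ref{cor:safe}, applied to $\F'$, gives a tree-decomposition that is light for $\F$.
\end{proof}

The condition on the complement cannot be dropped. Take a six-cycle, build a triangle on every second edge using three new vertices, and let $G$ be the complement. Then $G$ has no long hole, while $\ibn(G)=2$ and $\adeg(G)=3$.

\section{Tree-independence number of $P_5$-free graphs}\label{sec:P5}

Theorem~\ref{thm:P5} follows from the next result by trying $k=1,2,\dots$.

\begin{theorem}\label{thm:P5gen}
Given a $P_5$-free graph $G$ and a test for lightness, one can find a light tree-decomposition, or decide that there is none, in polynomial time and with polynomially many tests.
\end{theorem}

Throughout this section, $G$ is $P_5$-free. A dynamic programming algorithm would have to consider exponentially many sides of minimal separators. Instead we grow one set greedily for each ordered pair of vertices, and we show that every side that matters ends up inside one of these sets.

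\subsection{Solved sets and modules}

A connected set $C$ is \emph{solved} if $G[N[C]]$ has a light tree-decomposition with a bag containing $N(C)$. By attaching decompositions to a bag $\Omega$, we obtain the following rule:
\begin{equation}\label{eq:glue}
\begin{gathered}
\text{if $\Omega$ is light, $N(C)\subseteq\Omega\subseteq N[C]$, and all components}\\
\text{of $G[C\setminus\Omega]$ are solved, then $C$ is solved.}
\end{gathered}
\end{equation}

For $r\in V$, an \emph{$r$-module} is a connected set $C\subseteq V\setminus N[r]$ such that every vertex mixed on $C$ is adjacent to $r$. Every connected subset of $V\setminus N[r]$ lies in a unique smallest $r$-module, found by repeatedly adding mixed vertices from outside $N[r]$. A \emph{root} of a connected set $C$ is a vertex in a component $B$ of $G-N[C]$ with $N(B)=N(C)$.

\begin{lemma}\label{lem:root}
If $r$ is a root of $C$, then $C$ is an $r$-module.
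\end{lemma}

\begin{proof}
Suppose that $z$ is mixed on an edge of $G[C]$ and is not adjacent to $r$. This edge and an induced $z$--$r$ path through $B$ form an induced path on at least five vertices.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $W\subseteq V\setminus N[r]$ be solved, and let $C\subseteq W$ be an $r$-module with $N(C)$ light. Then $C$ is solved.
\end{lemma}

\begin{proof}
Let $H$ be a light triangulation of $G[N[W]]$ in which $N(W)$ is a clique. Take a perfect elimination ordering of $H$ in which $N(W)$ comes last. For $v\in C$, let $C_v$ be the component containing $v$ of $G[\{u\in C:u\le v\}]$. Every $z\in N(C_v)$ with $z>v$ is joined to $v$ by a path whose internal vertices precede $v$. Hence $z$ is adjacent to $v$ in $H$; see~\cite{RTL}.

We claim that $\Omega_v=N(C_v)\cup\{v\}$ is light. Let $I\subseteq\Omega_v$ be independent. If $I$ avoids $C$, then $I\subseteq N(C)$. Otherwise each vertex of $I\setminus C$ is mixed on $C$. It is therefore adjacent to $r$, so it lies in $N(W)$ and comes after $v$. The vertices of $N(C_v)\cap C$ also come after $v$. Thus $I$ lies in the clique of $H$ formed by $v$ and its later neighbors. This proves the claim.

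The components of $G[C_v\setminus\{v\}]$ have the form $C_u$ with $u<v$. By~\eqref{eq:glue} and induction, every $C_v$ is solved, and $C$ is one of these sets.
\end{proof}

\subsection{Maximal cliques of minimal triangulations}

Fix a minimal triangulation $H$ of $G$. A \emph{block} is a component of $G-\Omega$ for some maximal clique $\Omega$ of $H$. Bouchitt\'e and Todinca~\cite{BT} proved the following, in any graph, for every such $\Omega$.
\begin{enumerate}[label=(P\arabic*)]
\item No component $D$ of $G-\Omega$ has $N(D)=\Omega$.
\item Any two nonadjacent vertices of $\Omega$ lie in $N(D)$ for some component $D$ of $G-\Omega$.
\end{enumerate}
We need two standard consequences.
\begin{enumerate}[label=(P\arabic*),start=3]
\item If $D$ is a component of $G-\Omega$, then every vertex of $\Omega\setminus N(D)$ is a root of $D$. So is every vertex of a component of $G-\Omega$ that has a neighbor in $\Omega\setminus N(D)$. In particular, every block has a root.
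\item For every block $C$, some maximal clique $\Omega'$ of $H$ satisfies $N(C)\subsetneq\Omega'\subseteq N[C]$.
\end{enumerate}
For (P3), note that by (P2) the vertices in question lie in one component $B$ of $G-N[D]$, and every vertex of $N(D)$ has a neighbor in $B$. For (P4), note that $N(C)$ is a clique of $H$. So deleting all edges of $H$ between $C$ and $V\setminus N[C]$ leaves a triangulation, and by minimality there are no such edges. The Helly property in a clique tree of $H$ gives a maximal clique that meets $C$ and contains $N(C)$.

For a maximal clique $\Omega$ and $x\in\Omega$, let $\D(x)$ be the set of components of $G-\Omega$ in which $x$ has a neighbor. The next lemma recovers $\Omega$ from one vertex and at most one block.

\begin{lemma}\label{lem:bag}
Let $x\in\Omega$ be such that $\D(x)$ is inclusion-minimal. If $\D(x)=\emptyset$, then $\Omega=N[x]$. Otherwise there is $T\in\D(x)$ such that $E=V\setminus N[T\cup\{x\}]$ is the union of the components of $G-\Omega$ that are not in $\D(x)$, and $\Omega=N(T)\cup N(E)$.
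\end{lemma}

\begin{proof}
The first assertion follows from (P2). For the second, observe that $x$ is mixed on at most one component of $G-\Omega$, since otherwise it is the middle vertex of an induced $P_5$. Choose $T\in\D(x)$ so that $x$ is complete to every other member of $\D(x)$.

Let $y\in\Omega\setminus N[x]$. By (P2), there is an induced $x$--$y$ path through a member of $\D(x)\cap\D(y)$. If $\D(x)$ and $\D(y)$ were incomparable, we could extend this path at both ends and obtain an induced $P_5$. So $\D(x)\subseteq\D(y)$ by minimality, and $y\in N(T)$. Thus $N[T\cup\{x\}]$ consists of $\Omega$ and the members of $\D(x)$, and $E$ is as stated.

Finally, if $y\in\Omega\setminus N(E)$, then $\D(y)\subseteq\D(x)$. By minimality these sets are equal, so $y\in N(T)$.
\end{proof}

\subsection{The algorithm}

For each ordered pair $(r,d)$ of distinct nonadjacent vertices with $N[d]$ light, we maintain a solved $r$-module $W(r,d)$. Initially $W(r,d)=\{d\}$. Call a set $C$ \emph{known} if $N(C)$ is light and, for some pair $(r,d)$, the set $C$ is an $r$-module contained in $W(r,d)$. Known sets are solved by Lemma~\ref{lem:mono}.

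For $W=W(r,d)$ and each $x\in N[W]\setminus N[r]$, we form two candidate pairs $(C,\Omega)$.
\begin{enumerate}[label=(\Alph*)]
\item Let $E=V\setminus N[W\cup\{x\}]$, and let $B$ be the component of $G[E]$ containing $r$. Let $C$ be the component of $G-N(B)$ containing $W$, and let $\Omega=N(W)\cup N(E)$.
\item Let $C$ be the smallest $r$-module containing $W\cup\{x\}$, and let $\Omega=N[C]\setminus W$.
\end{enumerate}
A candidate is \emph{valid} if $C$ is an $r$-module properly containing $W$, the set $\Omega$ is light, $N(C)\subseteq\Omega\subseteq N[C]$, and all components of $G[C\setminus\Omega]$ are known. In that case $C$ is solved by~\eqref{eq:glue}, and we replace $W(r,d)$ by $C$. We repeat this until no candidate is valid, which takes at most $|V|^3$ replacements.

We then \emph{accept} if there is a vertex $v$ such that $N[v]$ is light and all components of $G-N[v]$ are known. In that case we attach their decompositions to the bag $N[v]$ and obtain a light tree-decomposition of $G$. All the decompositions can be constructed along the way in polynomial time, keeping at most $|V|$ nodes in each by contracting nested bags.

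It remains to show that the algorithm accepts whenever it should.

\begin{lemma}\label{lem:complete}
Let $H$ be a light minimal triangulation of $G$, let $C$ be a block, and let $r$ be a root of $C$. When the algorithm stops, $C\subseteq W(r,d)$ for some $d$. Consequently, every block is known.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:P5gen} using Lemma~\ref{lem:complete}]
Suppose that $G$ has a light minimal triangulation $H$, and let $v$ be simplicial in $H$. Then $\Omega=N_H[v]$ is a maximal clique with $\D(v)=\emptyset$, so $\Omega=N[v]$ by Lemma~\ref{lem:bag}. This set is light and the components of $G-N[v]$ are blocks, so the algorithm accepts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
The last sentence follows from the rest by (P3) and Lemma~\ref{lem:root}. We use induction on $|C|$. Let $S=N(C)$, and let $B$ be the component of $G-N[C]$ containing $r$, so that $N(B)=S$.

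\para{Setting}
Let $C'\subseteq C$ be an inclusion-minimal block with $S\subseteq N(C')$. By (P4), there is a maximal clique $\Omega$ with $N(C')\subsetneq\Omega\subseteq N[C']$. Then $S\subseteq\Omega\subseteq N[C]$. The components of $G-\Omega$ are those of $G-N[C]$ and those of $G[C\setminus\Omega]$. The latter are blocks smaller than $C$, so they are known.

Take $x_0\in\Omega\cap C'$. Each $D\in\D(x_0)$ is a proper subset of $C'$, and therefore $S\not\subseteq N(D)$. Choose $x\in\Omega$ with $\D(x)\subseteq\D(x_0)$ and with $\D(x)$ inclusion-minimal. Then $B\notin\D(x)$, so $x\in C$.

If $\D(x)=\emptyset$, put $T=\{x\}$. Then $N[x]=\Omega$ is light and $T\subseteq W(r,x)$. Otherwise take $T$ from Lemma~\ref{lem:bag}. Since $B$ has a neighbor in $S\setminus N(T)$, the vertex $r$ is a root of $T$ by (P3), and the induction hypothesis applies to $T$. In both cases, with $E=V\setminus N[T\cup\{x\}]$, we have:
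\begin{enumerate}[label=(\roman*)]
\item $T\subseteq C\cap W$, where $W=W(r,d)$ for some $d$, and $x\in N[T]$;
\item $E$ is a union of components of $G-\Omega$, one of which is $B$, and $\Omega\setminus T=N(T)\cup N(E)$;
\item every component of $G-\Omega$ other than $T$ is anticomplete to $T$.
\end{enumerate}
A vertex of $N(W)\cap C$ is nonadjacent to $r$, so it is complete to $W$ and hence to $T$. By (iii),
\begin{equation}\label{eq:boundary}
N(W)\cap C\subseteq\Omega.
\end{equation}
Suppose that $C\not\subseteq W$. We find a valid candidate for $W$, which is a contradiction.

\para{Case 1: $W\subsetneq C$}
By~\eqref{eq:boundary} and $S\subseteq\Omega$, we have $N(W)\subseteq\Omega$. So each component of $G-\Omega$ is contained in $W$ or is anticomplete to it. It follows that $E'=V\setminus N[W\cup\{x\}]$ is the union of the components of $G[E]$ that are not contained in $W$. By (ii),
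\[
N(W)\cup N(E')=\Omega\setminus W.
\]
Moreover, $B$ is a component of $G[E']$ and $N(B)=S$. So candidate (A) for $x$ is $(C,\Omega\setminus W)$. The set $\Omega\setminus W$ is light and contains $S$. Its deletion from $G[C]$ leaves $W$ and some components of $G[C\setminus\Omega]$, all of which are known. The candidate is valid.

\para{Case 2: $W\not\subseteq C$}
Since $W$ is connected, some vertex of $W\setminus C$ has a neighbor in $C$. It is complete to the $r$-module $C$. Hence $C\setminus W\subseteq N(W)$, and so $C\setminus W$ is complete to the $r$-module $W$.

The union of two intersecting $r$-modules is an $r$-module. So for any $x'\in C\setminus W$, candidate (B) for $x'$ is a pair $(C^+,\Omega^+)$ with $W\subsetneq C^+\subseteq W\cup C$ and $\Omega^+\subseteq(N(W)\cup S)\setminus W$. We have $C^+\setminus\Omega^+=W$, which is known. It remains to check that $\Omega^+$ is light.

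As $N(W)$ and $\Omega$ are light, a forbidden subset of $\Omega^+$ would contain vertices $y\in S\setminus N[W]$ and $y'\in N(W)\setminus\Omega$. By~\eqref{eq:boundary}, $y'\notin N[C]$. Take $t\in T$ and a neighbor $c\in C\setminus W$ of $y$. Neither $y$ nor $y'$ is adjacent to $t$. Thus $y$ is mixed on $C$ and $y'$ is mixed on $W$, so both are adjacent to $r$. But then $y',r,y,c,t$ is an induced $P_5$. Hence the candidate is valid.
\end{proof}

\section{Induced bicliques in $P_5$-free graphs}

For $B\subseteq V$, let $\cn(B)$ be the set of vertices adjacent to every vertex of $B$, with $\cn(\emptyset)=V$.

\begin{lemma}\label{lem:cover}
Given an $n$-vertex $P_5$-free graph, one can compute in polynomial time a family $\mathcal B$ of $O(n^6)$ vertex sets with the following property. Whenever nonempty independent sets $X,Y$ are complete to each other, some $B\in\mathcal B$ satisfies $Y\subseteq B$ and $X\subseteq\cn(B)$.
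\end{lemma}

\begin{proof}
We describe a suitable $B$ in terms of at most six vertices. The algorithm tries all choices.

If no vertex is mixed on $Y$, take any $b\in Y$ and put $B=\cn(N(b))$. Otherwise, choose $w$ mixed on $Y$ with $N(w)\cap X$ inclusion-minimal. Let $b\in Y$ be a neighbor and $b'\in Y$ a non-neighbor of $w$. Put $X_0=X\setminus N(w)$ and $X_1=X\cap N(w)$. We find a set $B_0\supseteq Y$ with $X_0\subseteq\cn(B_0)$, and a set $A_1\supseteq X_1$ with $Y\subseteq\cn(A_1)$. Then $B=B_0\cap\cn(A_1)$ is as required.

\smallskip\noindent\emph{The set $B_0$.}
If $X_0=\emptyset$, let $B_0=V$. Otherwise let $R=V\setminus(N(b)\cup N(b'))$, so that $Y\subseteq R$. Suppose that $z,z'\in R$ have incomparable neighborhoods in $X_0$. Choose $x,x'\in X_0$ such that $zx,z'x'$ are edges and $zx',z'x$ are not. The vertex $w$ is nonadjacent to $z$, since otherwise $w,z,x,b',x'$ is an induced $P_5$. Likewise, $w$ is nonadjacent to $z'$. Now $z',z,x,b,w$ or $z,x,b,x',z'$ is an induced $P_5$, according to whether or not $z$ and $z'$ are adjacent.

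So the neighborhoods in $X_0$ of the vertices of $R$ form a chain. Hence there is $x_0\in X_0$ such that every neighbor of $x_0$ in $R$ is complete to $X_0$. Let $B_0=R\cap N(x_0)$.

\smallskip\noindent\emph{The set $A_1$.}
If $X_1=\emptyset$, let $A_1=\emptyset$. Otherwise fix $x_1\in X_1$, and let $R'=V\setminus(N[w]\cup N(x_1))$. Suppose that $x,x'\in X_1$ have incomparable neighborhoods in $R'$. Then $x,x'\ne x_1$, and there are $u,u'\in R'$ such that $ux,u'x'$ are edges and $ux',u'x$ are not. Now $u',u,x,w,x_1$ or $u,x,w,x',u'$ is an induced $P_5$, according to whether or not $u$ and $u'$ are adjacent.

So some $x_2\in X_1$ has a neighborhood in $R'$ that contains all the others. The set $U=R'\setminus N(x_2)$ contains $X_0$ and is anticomplete to $X_1$. Let $A_1$ be the set of neighbors of $b$ that have no neighbor in $U\cup\{x_1\}$. Then $X_1\subseteq A_1$. Each $v\in A_1$ satisfies $N(v)\cap X\subseteq X_1\setminus\{x_1\}$, so by the choice of $w$ it is not mixed on $Y$. Being adjacent to $b$, it is complete to $Y$.
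\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ibn}]
By Lemma~\ref{lem:cover},
\[
\ibn(G)=\max_{B\in\mathcal B}\ \min\{\alpha(G[B]),\,\alpha(G[\cn(B)])\},
\]
where the empty set has independence number zero. The independence numbers are computed using~\cite{LVV}.
\end{proof}

\section{Hardness for $P_6$-free graphs}

In this section we prove the two assertions of Theorem~\ref{thm:hard}.

\subsection{Tree-independence number}

Membership in NP is clear. We reduce from \textsc{Monotone 3-Sat}~\cite{GJ}, in which every clause has at most three literals, all positive or all negative. We list each clause twice, and treat the copies as different clauses.

Let $J$ consist of all occurrences of literals and one extra element $o$. The graph $G_0$ has vertex set $L\cup R$, where $L=\{u_j:j\in J\}$ and $R=\{v_j:j\in J\}$. Distinct $u_i,u_j$ are adjacent unless $i,j$ are in the same positive clause. Distinct $v_i,v_j$ are adjacent unless $i,j$ are in the same negative clause. The only edges between $L$ and $R$ are the edges $u_jv_j$. Both $L$ and $R$ induce complete multipartite graphs with parts of size at most three, so $\alpha(G_0)\le6$. Let $\F$ consist of the following independent sets:
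\begin{itemize}
\item $\{u_i,v_j\}$, whenever $i$ is a negative and $j$ a positive occurrence of the same variable;
\item $\{u_j:j\in c\}\cup\{v_o\}$, for each positive clause $c$;
\item $\{v_i:i\in c\}\cup\{u_o\}$, for each negative clause $c$.
\end{itemize}

\begin{claim}\label{cl:P6}
$G_0$ is $P_6$-free and has no hole of length at least six.
\end{claim}

\begin{proof}
It suffices to exclude an induced copy $P$ of $P_6$ or $C_6$. Any four vertices of $L$, or of $R$, contain an induced triangle, claw, or four-cycle. So $P$ has three vertices on each side. Neither triple is independent, as otherwise $P$ would have three vertices of degree at most one. Hence both triples induce $P_3$, and some edge $u_jv_j$ joins an end of one to an end of the other. Then $u_j$ has a non-neighbor in $L$ and $v_j$ has a non-neighbor in $R$. So $j$ is both positive and negative, a contradiction.
\end{proof}

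\begin{claim}\label{cl:sat}
$G_0$ has a light tree-decomposition if and only if the formula is satisfiable.
\end{claim}

\begin{proof}
Given a satisfying assignment, order $J$ as follows: negative occurrences of true variables, positive occurrences of true variables, $o$, negative occurrences of false variables, positive occurrences of false variables. The sets $\{u_i:i\ge j\}\cup\{v_i:i\le j\}$, for $j\in J$, form a path-decomposition. No bag contains both $u_i$ and $v_j$ when $i<j$, so the decomposition is light.

Conversely, let $H$ be a light triangulation, and write $i\to j$ if $u_iv_j\notin E(H)$. At most one part of $L$ and at most one part of $R$ fail to be cliques of $H$, since $H$ has no four-vertex hole. So each positive clause has, in one of its two copies, an occurrence $j$ with $j\to o$. Similarly, each negative clause has, in one of its copies, an occurrence $i$ with $o\to i$.

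Make a variable true if it has a positive occurrence $j$ with $j\to o$. This satisfies the positive clauses. If a negative clause is unsatisfied, we obtain $o\to i\to j\to o$, with $i$ negative and $j$ positive. The sets $\{u_o,u_i,u_j\}$ and $\{v_o,v_i,v_j\}$ are cliques. As $H$ is chordal, the $H$-neighborhoods of the first three vertices among the last three form a chain. Let $u_a$ have the smallest one. Then $v_a$ is adjacent in $H$ to all of $u_o,u_i,u_j$, a contradiction.
\end{proof}

Construct $G$ from $G_0$ by adding, for each $I\in\F$, two new independent sets of size $7-|I|$. Each of them is anticomplete to $I$ and complete to all remaining vertices, old and new. The non-neighbors of a new vertex are pairwise nonadjacent, so a new vertex lies in no induced $P_6$ and in no long hole. Thus Claim~\ref{cl:P6} holds for $G$ as well. The independent sets of size seven in $G$ are exactly the sets $I\cup Z$, where $Z$ is one of the two sets added for $I$.

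Given a light tree-decomposition of $G_0$, we add all new vertices to all bags and obtain $\tin(G)\le6$.

Conversely, let $H$ be a triangulation of $G$ in which no set $I\cup Z$ is a clique. The new sets are pairwise complete, so at most one of them is not a clique of $H$. For each $I$, choose a set $Z_I$ added for $I$ that is a clique of $H$. Let $T$ be the set of vertices $v$ such that, for some $I\ni v$, some $z\in Z_I$ is nonadjacent to $v$ in $H$. For such a vertex, $N_{G_0}(v)$ consists of common neighbors of $v$ and $z$, so it is a clique of $H$. Moreover, $T$ is independent in $G_0$: adjacent $v,v'\in T$ with witnesses $z,z'$ would give the hole $v,v',z,z'$ in $H$.

Obtain $H_0$ from $H[V(G_0)]$ by deleting all edges that meet $T$ and are not in $G_0$. The vertices of $T$ are simplicial in $H_0$, so $H_0$ is a triangulation of $G_0$. A set $I\in\F$ that meets $T$ is not a clique of $H_0$. A set $I\in\F$ that avoids $T$ is complete to $Z_I$ in $H$, and so it is not a clique either. Thus $H_0$ is light, and Claim~\ref{cl:sat} completes the reduction.\qed

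\subsection{Induced biclique number}

We reduce from \textsc{3-Sat}. First replace each occurrence of a literal $\lambda$ by a fresh variable $z$, and add the clause $\lnot z\lor\lambda$. This preserves satisfiability. Afterwards, every clause has at most one literal that occurs more than once in the formula.

Let $A$ consist of a two-vertex clique $\{x,\lnot x\}$ for each variable $x$. Let $B$ consist of one clique for each clause, with a vertex for each of its literals. Join each vertex of $B$ to all vertices of $A$ except the negation of its literal. Choose $\ell$ larger than $|A|+|B|+1$. Add one-vertex cliques to $A$ and to $B$, each complete to the other side, until both sides consist of $\ell$ pairwise anticomplete cliques.

An independent set meeting both sides has one vertex in $A$ and fewer than $\ell$ vertices in total. Neither side contains an induced $P_3$. So an induced $K_{\ell,\ell}$ has one part in $A$ and the other in $B$, and it uses one vertex from each clique. Such a biclique exists exactly when the formula is satisfiable.

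Suppose that there is an induced $P_6$, with $i$ vertices in $A$. Since neither side contains an induced $P_3$, we have $2\le i\le4$. Each vertex of the path in $B$ has at least $i-1$ neighbors on the path in $A$. As the path has only five edges, this forces $i=2$. The two vertices in $A$ dominate the path, so it has the form $b_1,a,b_2,b_3,a',b_4$. Now $b_1,b_2$ are occurrences of the negation of $a'$, and $b_3,b_4$ are occurrences of the negation of $a$. The adjacent vertices $b_2,b_3$ are then two repeated literals in one clause, a contradiction.\qed

\section{Algorithmic consequences}

Together, our results determine the complexity of both parameters for every excluded path, and that of tree-independence number for every bound on the length of holes.

\begin{corollary}
Fix $t\ge4$. Each of the following problems is solvable in polynomial time if $t\le5$ and is NP-hard if $t\ge6$:
\begin{itemize}
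\item computing $\tin$ for $P_t$-free graphs;
\item computing $\ibn$ for $P_t$-free graphs;
\item computing $\tin$ for graphs with no hole of length at least $t$.
\end{itemize}
\end{corollary}

For graphs with no long hole, the algorithm is certifying. Along with a decomposition of independence number $k$, it returns an induced subgraph in which every closed neighborhood contains $k$ pairwise nonadjacent vertices. By Theorem~\ref{thm:wc}, it also computes $\ibn$ for weakly chordal graphs.

The \emph{chordal sandwich problem} asks for a triangulation of $G$ that avoids a given set of non-edges. It is NP-complete in general; see~\cite{GKS}. It is the case of our setting in which all forbidden sets have size two. By Theorems~\ref{thm:torso} and~\ref{thm:P5gen}, it is solvable in polynomial time when $G$ has no long hole or is $P_5$-free.

Our arguments use the length five in an essential way, and they give no approximation guarantee beyond it. A natural next question is whether, for each fixed $t$, the ratio $\tin(G)/\adeg(G)$ is bounded on graphs with no hole of length at least $t$.

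\end{document}
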